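\documentclass[twocolumn,showkeys,amsmath,amssymb,floatfix]{revtex4}
\usepackage{bm}

\begin{document}

\title{Separating radial flow from the proton--pion crossing point\\ in the baryon-to-meson transition region}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The transverse momentum at which the proton spectrum overtakes the pion spectrum has been proposed as a probe of the baryon-to-meson transition at NICA energies. Monte Carlo studies show how this crossing point moves with energy and centrality, but leave open how much of the motion is due to radial flow. We answer this question exactly within the thermal blast-wave model, for an arbitrary flow profile. We derive optimal bounds on the crossing point and a criterion for its uniqueness. At fixed temperature and yields, flow raises the crossing point, so it works against the reported centrality trend. We then construct weighted particle yields from which the flow factors out. The weighted proton and pion yields cross exactly once, at a point that depends only on the temperature and the difference of the chemical potentials. Two of these weighted yields per species determine both parameters without a fit.
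\end{abstract}

\keywords{heavy-ion collisions, transverse momentum spectra, radial flow, baryon-to-meson transition}

\maketitle

\section{Introduction}

The phase diagram of Quantum Chromodynamics at large baryon density is the main target of the Multi-Purpose Detector (MPD) at NICA~\cite{MPD}. Its energy range contains the region where, in the statistical model, mesons replace baryons as the main carriers of entropy. This happens near $T=140$ MeV and $\mu_B=420$ MeV~\cite{Cleymans}. The change of composition has recently also entered the discussion of transverse momentum correlations~\cite{Reichert,Savchuk}.

Ayala {\it et al.}~\cite{Ayala} proposed to study this region through the {\em crossing point} $p_\times$ of the proton and pion transverse momentum spectra. In their UrQMD samples for Au+Au collisions, $p_\times$ rises from about 0.65 GeV (central) to 0.75 GeV (peripheral) at $\sqrt{s_{NN}}=7.7$ GeV, and from 0.85 to 1.05 GeV at 11.5 GeV. They attributed part of this behavior to radial flow. They suggested fitting the flow, so that the remainder could be related to the production mechanism. A recent review~\cite{Raya} reports the same trend and also relies on fits. Such fits assume a velocity profile~\cite{SSH,STAR} or a single velocity~\cite{Alam}, and they yield correlated values of temperature and flow.

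Several related facts are known. Hydrodynamics explains why the spectra cross, and fixes the $p/\pi$ ratio at large momentum in terms of degeneracies and fugacities~\cite{KolbHeinz}; see also Ref.~\cite{Ayala06}. Ratios of fully integrated yields do not depend on the flow~\cite{CleymansRedlich}. The mass dependence of the spectral slopes separates flow from temperature approximately~\cite{SSH,NA44}.

Here we make this separation exact, with no assumption about the profile. We determine the range of the crossing point and the direction in which flow moves it (Result 1), and we give a condition for its uniqueness (Result 2). Our main result (Result 3) extends the flow independence of yield ratios to a continuous family of weighted yields, and so provides a crossing that is unaffected by flow. To our knowledge these three results are new. The work is analytic: numbers other than those quoted from the literature are evaluations of closed formulas.

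\section{Freeze-out model}

We use the blast-wave model~\cite{SSH}, with $\hbar=k_B=1$ and unit speed of light. The source consists of cells, each of which emits instantaneously in the frame where its longitudinal velocity vanishes. In that frame a cell has volume $dV$ and four-velocity $u$, and it emits
\begin{equation}
dN_i=\frac{g_i}{(2\pi)^3}\,dV\,d^3p\;f_i(p\cdot u)
\label{cell}
\end{equation}
hadrons of species $i$. Unless stated otherwise, $f_i(E)=e^{(\mu_i-E)/T}$. The temperature and the chemical potentials refer to kinetic freeze-out and are common to all cells. We do not impose chemical equilibrium.

Let $\rho$ be the transverse rapidity of a cell, and write $c=\cosh\rho$, $s=\sinh\rho$. Integration over rapidity and azimuth gives
\begin{equation}
\frac{dN_i}{p_Tdp_T}=\frac{g_ie^{\mu_i/T}}{2\pi^2}\,m_T\!\int\! dV\,
I_0\Big(\frac{p_Ts}{T}\Big)K_1\Big(\frac{m_Tc}{T}\Big).
\label{bw}
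\end{equation}
The distribution of $dV$ over $0\le\rho\le\hat\rho$ is arbitrary; hats denote values at the maximal rapidity. Anisotropic flow and event-by-event flow fluctuations are therefore included. For a boost-invariant source, Eq.~(\ref{bw}) also holds per unit rapidity.

We denote the $\pi^+$ and proton masses by $m$ and $M$, and define
\begin{gather}
q=\frac{p_T}{T},\quad x=\frac{\sqrt{m^2+p_T^2}}{T},\quad X=\frac{\sqrt{M^2+p_T^2}}{T},\nonumber\\
\Lambda=2e^{(\mu_p-\mu_\pi)/T},\qquad h(\zeta)=\zeta K_1(\zeta).
\end{gather}
The ratio of the proton spectrum to the pion spectrum is then an average over cells,
\begin{equation}
R(p_T)=\Lambda\,\langle r\rangle_\pi,\qquad r(\rho,q)=\frac{h(Xc)}{h(xc)}.
\label{R}
\end{equation}
The average $\langle\cdot\rangle_\pi$ has the weight $w\,dV/c$, with $w=I_0(qs)\,h(xc)$. Likewise, $\langle\cdot\rangle_p$ will have the weight $rw\,dV/c$. A crossing point is a solution of $R=1$.

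The ratio of the integrated yields is~\cite{CleymansRedlich}
\begin{equation}
\bar R=\frac{N_p}{N_\pi}=\Lambda\,\frac{M^2K_2(M/T)}{m^2K_2(m/T)}
\label{Rbar}
\end{equation}
for any flow. At given $T$, fixing $\bar R$ is thus the same as fixing $\Lambda$. We consider the regime $\bar R<1<\Lambda$, in which pions are more abundant overall and protons dominate at large $p_T$.

\section{Analytic tools}

\subsection{Ratios of Bessel functions}

We use three published results. First, for $\nu\ge0$ and $\zeta>0$~\cite{Grosswald},
\begin{gather}
\frac{K_{\nu-1}(\zeta)}{\zeta K_\nu(\zeta)}=\int_0^\infty\frac{G_\nu(\tau)\,d\tau}{\zeta^2+\tau^2},
\label{gross}\\
G_\nu(\tau)=\frac{4}{\pi^2\tau\,[J_\nu^2(\tau)+Y_\nu^2(\tau)]}.\nonumber
\end{gather}
Second, for $\nu>1/2$ the function $G_\nu$ increases towards $2/\pi$~\cite{Watson}. Third~\cite{Amos},
\begin{equation}
\frac{\zeta}{1+\sqrt{1+\zeta^2}}\le\frac{I_1(\zeta)}{I_0(\zeta)}\le\frac{\zeta}{\sqrt{4+\zeta^2}}.
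\label{amos}
\end{equation}

We define
\begin{equation}
t=\frac{K_0}{K_1}=-(\ln h)',\quad a=\zeta t,\quad b=-\zeta^2\Big(\frac t\zeta\Big)'.
\end{equation}
Differentiating Eq.~(\ref{gross}) for $\nu=1$ and substituting $\tau=\zeta\theta$ yields
\begin{equation}
(t,\,a',\,b)=\int_0^\infty\! d\theta\,\frac{G_1(\zeta\theta)}{(1+\theta^2)^2}\,\big(1+\theta^2,\;2\theta^2,\;2\big).
\end{equation}
Hence $t$, $a'$ and $b$ are positive and increase towards 1. The Bessel recurrences give $t'=t^2+t/\zeta-1$, so that
\begin{equation}
b=\zeta(1-t^2),\qquad a'=2t-b.
\end{equation}
The inequality $t'>0$ reads $\zeta(1-t^2)<t$, which implies $t>1-1/(2\zeta)$. The tabulated values $t(1)=0.6995$ and $t(3)=0.8651$ give $a'(1)>7/8$ and $b(3)>0.754$.

For the function $r$ of Eq.~(\ref{R}) we obtain
\begin{align}
-\partial_c\ln r&=\frac{a(Xc)-a(xc)}{c}\in(0,\,X-x),\label{dc}\\
\partial_q\ln r&=qc^2\!\int_{xc}^{Xc}\!\frac{b(\zeta)}{\zeta^2}\,d\zeta\;\ge\;q\,b(x)\,\frac{X-x}{xX}.\label{dq}
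\end{align}
Thus $r$ decreases with the flow rapidity and increases with $p_T$. Since $X-x\to0$, it tends to 1 at large $p_T$.

\subsection{Weight functions}

For real $n\ge0$ we introduce the Jacobi function
\begin{equation}
\phi_n(s)={}_2F_1(-n,n+2;1;-s^2).
\end{equation}
For integer $n$ it is a polynomial:
\begin{equation}
\phi_0=1,\quad\phi_1=1+3s^2,\quad\phi_2=1+8s^2+10s^4.
\end{equation}
We need its representation as a superposition of powers of null vectors. This is a standard device of harmonic analysis on hyperbolic space~\cite{Helgason}, which has also been used for statistical deconvolution~\cite{Huckemann}. We derive the case that we require.

Let $k=(\cosh\xi,\cos\alpha,\sin\alpha,\sinh\xi)$ and $\ell=2n+3$. For any four-velocity $U$ with transverse part of magnitude $U_T$,
\begin{equation}
\int_{-\infty}^\infty\! d\xi\int_0^{2\pi}\!\frac{d\alpha}{2\pi}\,\frac{\cosh\xi}{(k\cdot U)^\ell}=C_n\,U^0\phi_n(U_T),
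\label{rep}
\end{equation}
where $C_n=\sqrt\pi\,\Gamma(n+1)/\Gamma(n+\tfrac32)$.

To show this, let $U$ have longitudinal rapidity $y$, and put $\gamma=(1+U_T^2)^{1/2}$, $v=U_T/\gamma$. We shift $\xi$ by $y$ and $\alpha$ by the azimuth of $U$. The term odd in $\xi$ drops out, and the left side becomes
\begin{equation}
\frac{\cosh y}{\gamma^\ell}\int\! d\xi\int\!\frac{d\alpha}{2\pi}\,\frac{\cosh\xi}{(\cosh\xi-v\cos\alpha)^\ell}.
\end{equation}
We expand in $v$. After the average over $\alpha$, the coefficient of $v^{2j}$ in the double integral is
\begin{equation}
\frac{(n+\frac32)_j(n+2)_j}{j!^2}\!\int\!\frac{d\xi}{\cosh^{2n+2+2j}\xi}
=C_n\frac{(n+1)_j(n+2)_j}{j!^2}.
\end{equation}
The series sums to $C_n\,{}_2F_1(n+1,n+2;1;v^2)$. By Pfaff's transformation this equals $C_n\gamma^{2n+4}\phi_n(U_T)$. Since $U^0=\gamma\cosh y$, Eq.~(\ref{rep}) follows. It also shows that $\phi_n>0$.

\section{Results and discussion}

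\subsection{Transverse momentum distributions and crossing point}

Consider first a source with a single flow rapidity $\rho$. Its ratio $\Lambda r(\rho,q)$ increases with $p_T$, has the mean value $\bar R<1$ over the pion spectrum, and tends to $\Lambda>1$. It therefore has exactly one crossing point, which we call $p_\rho$. By Eq.~(\ref{dc}), $p_\rho$ increases with $\rho$. The value $p_0$ belongs to a source without transverse flow.

We say that the flow is {\em strengthened} if $dV$ is multiplied by a non-decreasing function of $\rho$, or if cells faster than all existing ones are added. The usual profile takes the velocity to be $v_s$ times a power $\kappa$ of the scaled radius, so that $dV\propto v^{2/\kappa-1}dv$ for $v\le v_s$. Raising $v_s$ or lowering $\kappa$ strengthens this flow.

\medskip\noindent{\bf Result 1.} {\em For every flow distribution the spectra cross, and each crossing point satisfies
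\begin{equation}
p_0\le p_\times\le p_{\hat\rho}.
\label{window}
\end{equation}
Every value in this interval is attained. If the flow is strengthened at fixed $T$ and $\bar R$, then $R$ does not increase at any $p_T$, and the first and last crossing points can only move up.}
\medskip

Indeed, Eqs.~(\ref{R}) and (\ref{dc}) give
\begin{equation}
\Lambda r(\hat\rho,q)\le R\le\Lambda r(0,q).
\label{sandwich}
\end{equation}
Hence $R<1$ below $p_0$ and $R>1$ above $p_{\hat\rho}$, which proves existence and Eq.~(\ref{window}). Sources with a single rapidity fill the interval. Multiplying $dV$ by $\omega(\rho)$ changes $\langle r\rangle_\pi$ by ${\rm Cov}_\pi(r,\omega)/\langle\omega\rangle_\pi$. This is non-positive, because $r$ decreases with $\rho$ and $\omega$ does not. Adding faster cells adds values of $r$ below all previous ones, which also lowers the average. This completes the proof.

An elementary form follows from $-\ln r=\int_{xc}^{Xc}t\,d\zeta$ and $1-1/(2\zeta)<t<1$. At any crossing point,
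\begin{equation}
X-x-\tfrac12\ln\frac Xx<\ln\Lambda<\hat c\,(X-x).
\label{elem}
\end{equation}
The left inequality contains no flow parameter. At given $T$, it turns a measured crossing point into a lower bound on $\mu_p-\mu_\pi$.

To set the scale, we take $T=140$ MeV, $\mu_p-\mu_\pi=420$ MeV and flow velocities up to 0.7. The latter is the surface velocity of a linear profile for central collisions at 7.7 and 11.5 GeV~\cite{STAR,Savchuk}. Equation~(\ref{elem}) then gives
\begin{equation}
0.44\ {\rm GeV}<p_\times<0.98\ {\rm GeV}.
\label{example}
\end{equation}

It is not automatic that there is only one crossing, since a larger $p_T$ selects faster cells, for which $r$ is smaller.

\medskip\noindent{\bf Result 2.} {\em Let $m\hat s\le2T$. For every flow distribution, $R$ is strictly increasing at all $p_T>0$ for which $x\ge1$ and
\begin{equation}
(\hat c-1)\Big[\hat s-\tfrac78(\hat c-1)\Big]X<4\,b(x).
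\label{uniq}
\end{equation}
If this holds throughout the interval (\ref{window}), the crossing point is unique. On the other hand, for any $\hat\rho>0$ there are values of $\Lambda$ and flow distributions with at least three crossing points.}
\medskip

For the first part, we introduce the pion slope of a cell,
\begin{equation}
\sigma(\rho)=\partial_q\ln w=s\,\frac{I_1(qs)}{I_0(qs)}-\frac{q}{x^2}\,a(xc).
\end{equation}
Differentiation of Eq.~(\ref{R}) gives
\begin{equation}
\partial_q\ln R=\langle\partial_q\ln r\rangle_p+\langle\sigma\rangle_p-\langle\sigma\rangle_\pi.
\label{dR}
\end{equation}
For $x\ge1$ we have $1+\sqrt{1+q^2s^2}\le x(1+c)$. The assumption $m\hat s\le2T$ implies $x^2s^2\le4+q^2s^2$. With these two inequalities, Eq.~(\ref{amos}) yields
\begin{equation}
\frac qx\,(c-1)\le s\,\frac{I_1(qs)}{I_0(qs)}\le\frac qx\,s.
\end{equation}
Since $7/8<a'<1$ for arguments of at least 1, it follows that
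\begin{equation}
0\le\sigma(\rho)-\sigma(0)\le\frac qx\Big[s-\tfrac78(c-1)\Big].
\label{osc}
\end{equation}
The right side is largest at $\hat\rho$.

We now interpolate between the two averages with the weights $r^\lambda w\,dV/c$, $0\le\lambda\le1$. Then
\begin{equation}
\langle\sigma\rangle_p-\langle\sigma\rangle_\pi=\int_0^1d\lambda\;{\rm Cov}_\lambda(\sigma,\ln r).
\end{equation}
The modulus of a covariance is at most one quarter of the product of the ranges of its two variables. The range of $\sigma$ is bounded by Eq.~(\ref{osc}). That of $\ln r$ is at most $(\hat c-1)(X-x)$, by Eq.~(\ref{dc}). Inserting these bounds and Eq.~(\ref{dq}) into Eq.~(\ref{dR}), we find
\begin{equation}
\frac{x\,\partial_q\ln R}{q\,(X-x)}\ge\frac{b(x)}X-\frac{\hat c-1}4\Big[\hat s-\tfrac78(\hat c-1)\Big].
\end{equation}
This proves the criterion.

For the last part, we take a static component and a component at $\hat\rho$. We set $A=(M^2-m^2)/(2T^2)$, $\ln\Lambda=A/Q$ and $q=\theta Q$. As $Q\to\infty$ at fixed $\theta>0$,
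\begin{equation}
Q\ln(\Lambda r)\to A\Big(1-\frac c\theta\Big),\qquad \frac{\ln w}{Q}\to-\theta e^{-\rho}.
\end{equation}
We choose $1<\theta_*<\hat c$ and give the moving component the relative volume $\exp[-(1-e^{-\hat\rho})\theta_*Q]$. Up to exponentially small terms, $R$ then equals the static ratio for $\theta<\theta_*$ and the moving one for $\theta>\theta_*$. We pick one value of $\theta$ in each of the intervals $(0,1)$, $(1,\theta_*)$, $(\theta_*,\hat c)$ and $(\hat c,\infty)$. For large $Q$, the signs of $R-1$ at these points are $-,+,-,+$. Hence there are at least three crossings.

For velocities up to 0.7, condition (\ref{uniq}) holds whenever $x\ge3$ and $X\le11.9$. At $T=140$ MeV this covers $0.40\le p_T\le1.37$ GeV, which contains the interval (\ref{example}). In this example the crossing point is therefore unique for every profile.

\subsection{Interpretation of the crossing point}

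Flow gives protons more momentum than pions, so one might expect it to make protons dominant earlier. Result 1 shows the opposite. At equal momentum $\bm p$, the energies of a proton and a pion differ by $c$ times as much in the rest frame of a cell as in the frame of Eq.~(\ref{cell}). This strengthens the Boltzmann suppression of the proton. The integrated ratio stays fixed because flow also moves particles to larger $p_T$, where $R$ is larger.

With increasing collision energy, a smaller $\bar R$ and a stronger flow both raise $p_\times$ at fixed $T$. This agrees with the trend of Ref.~\cite{Ayala}. The centrality dependence is different. Fits to data find stronger flow in central collisions~\cite{STAR}, yet these have the lower crossing point~\cite{Ayala}. If the flow is stronger in the sense defined above, it cannot be the cause of this shift. Within the model, changes of $T$ or $\bar R$ must produce the whole shift and also overcome the effect of the flow.

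The lower bound on $p_\times$ survives two modifications of the model. Bose enhancement and Pauli blocking both reduce $R$ at given $T$ and $\mu_i$, so $p_\times\ge p_0$ remains valid. For spectra at $y=0$ without boost invariance, each cell contributes the ratio $\Lambda(X/x)\,e^{-(X-x)u^0}$, with $u^0\ge1$ in the center-of-mass frame. Every crossing then obeys $\ln\Lambda\ge X-x-\ln(X/x)$.

Nevertheless, $p_\times$ alone is a limited probe of the transition. A crossing exists even at vanishing chemical potentials, where $\Lambda=2$. At fixed thermal parameters, flow can place it anywhere in the interval (\ref{window}). We now remove this ambiguity.

\subsection{Weighted particle yields}

We define the weighted yield of order $n$ by
\begin{equation}
W_i(n)=m_i^{2n}\int dN_i\;\phi_n(p_T/m_i).
\end{equation}
Thus $W_i(0)=N_i$ and $W_i(1)=N_i\langle m_i^2+3p_T^2\rangle_i$, where the brackets now denote an average over the spectrum. At large $p_T$ the weight behaves as $p_T^{2n}$, with the same coefficient for all species. Raising $n$ therefore scans the spectrum towards larger momenta.

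\medskip\noindent{\bf Result 3.} {\em For every flow distribution and every real $n\ge0$,
\begin{equation}
W_i(n)=\frac{g_ie^{\mu_i/T}T}{2\pi^2}\,m_i^{2n+2}K_{2n+2}\Big(\frac{m_i}T\Big)\,\Phi(n),
\label{main}
\end{equation}
where $\Phi(n)=\int dV\,c\,\phi_n(s)$ is common to all species. This has two consequences.

(a) The ratio
\begin{equation}
\frac{W_p(n)}{W_\pi(n)}=\Lambda\,\frac{M^{2n+2}K_{2n+2}(M/T)}{m^{2n+2}K_{2n+2}(m/T)}
\label{ratio}
\end{equation}
is independent of the flow and increases strictly from $\bar R$ to $\Lambda$. It equals 1 at exactly one order $n_\times$, which depends only on $T$ and $\mu_p-\mu_\pi$.

(b) The temperature is the unique solution of
\begin{equation}
\frac{1+3\langle p_T^2\rangle_\pi/m^2}{1+3\langle p_T^2\rangle_p/M^2}
=\frac{K_4(m/T)\,K_2(M/T)}{K_2(m/T)\,K_4(M/T)}.
\label{thermo}
\end{equation}}

To derive Eq.~(\ref{main}), we first keep $f_i$ general. Let $k$ be a future-directed null vector, and let $\chi$ be the rapidity of the particle in the rest frame of the cell. In this frame,
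\begin{equation}
\frac{k\cdot p}{m_i}=(k\cdot u)(\cosh\chi-\sinh\chi\cos\vartheta),
\end{equation}
and $d^3p/E=m_i^2\sinh^2\!\chi\,d\chi\,d\Omega$. The angular integral is elementary and gives
\begin{gather}
\int\frac{d^3p}{E}\,\frac{f_i(p\cdot u)}{(k\cdot p/m_i)^\ell}=\frac{F_i(n)}{(k\cdot u)^\ell},
\label{eigen}\\
F_i(n)=4\pi m_i^2\!\int_0^\infty\!\! d\chi\,\sinh\chi\,\frac{\sinh[(2n+2)\chi]}{2n+2}\,f_i(m_i\cosh\chi).\nonumber
\end{gather}
We multiply Eq.~(\ref{eigen}) by $\cosh\xi$ and integrate over $\xi$ and $\alpha$. All integrands are positive, so the integrations may be exchanged. We apply Eq.~(\ref{rep}) with $U=p/m_i$ on the left and $U=u$ on the right. The factor $U^0=E/m_i$ cancels the $1/E$ of the measure, while $u^0=c$. Hence
\begin{equation}
\int d^3p\;\phi_n(p_T/m_i)\,f_i(p\cdot u)=m_iF_i(n)\,c\,\phi_n(s).
\end{equation}
A longitudinal boost does not change $p_T$, so we can sum over the cells of Eq.~(\ref{cell}):
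\begin{equation}
W_i(n)=\frac{g_i\,m_i^{2n+1}F_i(n)}{(2\pi)^3}\,\Phi(n).
\label{general}
\end{equation}
For the Boltzmann distribution, an integration by parts gives $F_i(n)=4\pi m_iTe^{\mu_i/T}K_{2n+2}(m_i/T)$. This proves Eq.~(\ref{main}). Equation~(\ref{general}) shows that the flow also cancels for Bose, Fermi or Tsallis distributions, whenever $F_i(n)$ is finite.

For part (a) we put $\nu=2n+2$ and use
\begin{equation}
z^\nu K_\nu(z)=2^{\nu-1}\int_0^\infty d\tau\,\tau^{\nu-1}e^{-\tau-z^2/4\tau}.
\end{equation}
The fraction on the right of Eq.~(\ref{ratio}) is the mean of $\exp[-(M^2-m^2)/(4T^2\tau)]$ with the weight $\tau^{\nu-1}\exp[-\tau-m^2/(4T^2\tau)]$. Its derivative with respect to $\nu$ is the covariance of this increasing function with $\ln\tau$, and is positive. For $\nu\to\infty$ we have $z^\nu K_\nu(z)\sim2^{\nu-1}\Gamma(\nu)$ at any fixed $z$, so the fraction tends to 1. Since $\bar R<1<\Lambda$, there is exactly one crossing.

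For part (b), the orders $n=0$ and $n=1$ give
\begin{equation}
1+\frac{3\langle p_T^2\rangle_i}{m_i^2}=\frac{K_4(m_i/T)}{K_2(m_i/T)}\;\Phi_1,\qquad\Phi_1=\frac{\Phi(1)}{\Phi(0)}.
\label{second}
\end{equation}
Dividing the pion equation by the proton equation yields Eq.~(\ref{thermo}). The derivative of the logarithm of its right side with respect to $\ln T$ is $D(m/T)-D(M/T)$, where $D(z)=-z\,\partial_z\ln(K_4/K_2)$. Bessel's equation implies
\begin{equation}
\big[z(K_4'K_2-K_4K_2')\big]'=\frac{12K_2K_4}{z},
\end{equation}
and therefore
\begin{equation}
D(z)=12\int_1^\infty\frac{d\theta}\theta\,\frac{K_2(\theta z)K_4(\theta z)}{K_2(z)K_4(z)}.
\end{equation}
By Eq.~(\ref{gross}), $-zK_\nu'/K_\nu=\nu+zK_{\nu-1}/K_\nu$ increases with $z$. Each ratio $K_\nu(\theta z)/K_\nu(z)$ with $\theta>1$ thus decreases with $z$, and so does $D$. The right side of Eq.~(\ref{thermo}) consequently increases strictly with $T$, from 1 to $M^2/m^2$. This completes the proof.

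Result 3 provides the subtraction of flow that Ref.~\cite{Ayala} called for. The two mean squared momenta give $T$ through Eq.~(\ref{thermo}), and the yield ratio gives $\Lambda$ through Eq.~(\ref{Rbar}). These fix $p_0$, the root of $\Lambda h(X)=h(x)$. The difference $p_\times-p_0\ge0$ is the entire contribution of the flow. The flow distribution is determined as well, because the integer orders of $\Phi$ give all moments of $s^2$, which has bounded support.

Every further order, and the shape of the spectrum of every further species, then tests Eq.~(\ref{main}) with no free parameter. A violation cannot be repaired by a different velocity profile. It signals a departure from Eq.~(\ref{cell}) with common thermal parameters, such as feed-down, a different freeze-out surface or a non-thermal production mechanism.

For $T=140$ MeV and $\mu_p-\mu_\pi=420$ MeV, the ratio (\ref{ratio}) is 0.86 at $n=0$ and 3.2 at $n=1$. Hence $0<n_\times<1$, and only low orders are needed near the transition.

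\subsection{Feed-down and other freeze-out surfaces}

Results 1--3 concern directly emitted hadrons. For the second moment, the flow can still be eliminated when resonances decay; see Ref.~\cite{FastReso} for a general covariant treatment of decays.

Let a parent of mass $m_B$ and transverse momentum $P_T$ produce the hadron $i$ isotropically in its rest frame, with mean squared momentum $k_{Bi}^2$. Averaging over the decay gives
\begin{equation}
\langle m_i^2+2p_T^2\rangle=\Big(m_i^2+\tfrac43k_{Bi}^2\Big)\Big(1+\frac{2P_T^2}{m_B^2}\Big).
\end{equation}
Applying Eq.~(\ref{second}) to the parents, we obtain for the final hadrons
\begin{align}
\langle m_i^2+2p_T^2\rangle_i=\frac13\sum_B&\,\eta_{Bi}\Big(m_i^2+\tfrac43k_{Bi}^2\Big)\nonumber\\
&\times\Big[1+2\Phi_1\frac{K_4(m_B/T)}{K_2(m_B/T)}\Big].
\label{decay}
\end{align}
Here $\eta_{Bi}$ is the fraction of the final hadrons $i$ that stem from $B$, and direct emission is the term $B=i$ with $k_{ii}=0$. These fractions depend on the thermal parameters and branching ratios, but not on the flow. The flow enters only through the single number $\Phi_1$, which can be eliminated between pions and protons.

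The assumption about the surface can also be relaxed. For a general Cooper--Frye surface~\cite{CooperFrye}, the second moment involves the Boltzmann tensor~\cite{deGroot}
\begin{align}
\int\frac{d^3p}{E}\,p^\mu p^\nu p^\lambda f_i\propto{}&(m_i^2+6H_i)\,u^\mu u^\nu u^\lambda\nonumber\\
&-H_i\,(g^{\mu\nu}u^\lambda+g^{\mu\lambda}u^\nu+g^{\nu\lambda}u^\mu).
\end{align}
Here $H_i=m_iTK_3(m_i/T)/K_2(m_i/T)$, and the prefactor is $\int d^3p\,f_i$ in the rest frame. We contract one index with the surface element, trace the other two over the transverse plane, and divide by the yield. This gives
\begin{equation}
\langle p_T^2\rangle_i=\alpha_1m_i^2+\alpha_2H_i,
\label{surface}
\end{equation}
with coefficients that do not depend on the species. Pions, kaons and protons together thus give an equation for $T$ that involves neither the flow nor the surface. We have not proved that the equations for $T$ obtained from Eqs.~(\ref{decay}) and (\ref{surface}) have unique solutions.

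\section{Summary and outlook}

Within the blast-wave model, and for any flow profile, the proton--pion crossing point lies in an interval that cannot be narrowed, and it is unique under an explicit condition. Flow raises it at fixed temperature and yields. A lower crossing point in collisions with stronger flow therefore reflects a change of the thermal parameters.

The weighted yields remove the flow exactly. Their crossing order depends only on $T$ and $\mu_p-\mu_\pi$, and both parameters follow from the yields and the mean squared transverse momenta. Higher orders test the thermal description without a fit.

These statements have not been tested on data or on transport simulations. They refer to kinetic freeze-out, so a link to the entropy balance at chemical freeze-out requires a model of the hadronic stage. An application to the MPD will also need feed-down corrections and an extrapolation beyond the measured range in $p_T$. At midrapidity, the departure from boost invariance must be estimated. A natural next step is to evaluate Eqs.~(\ref{ratio}), (\ref{thermo}) and (\ref{decay}) on the UrQMD samples of Ref.~\cite{Ayala}, for which the full phase space and the decay history are accessible.

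\end{document}
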